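\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\g{\gamma}
\def\o{\omega}
\def\s{\sigma}
\def\t{\tau}
\def\l{\lambda}
\def\<{\langle}
\def\>{\rangle}
\def\aa{\mathbf a}
\newcommand{\kk}{\mathbf k}
\newcommand{\tW}{\tilde W}
\newcommand{\BS}{\mathbb S}
\newcommand{\tSS}{\tilde{\mathbb S}}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\CO}{\mathcal O}
\newcommand{\brF}{\breve F}
\newcommand{\brG}{\breve G}
\newcommand{\brI}{\breve{\mathcal I}}
\newcommand{\brK}{\breve{\mathcal K}}
\DeclareMathOperator{\Adm}{Adm}
\newcommand{\KAdm}{{}^K\!\Adm(\mu)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
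\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{EKOR strata and Hodge-Newton indecomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine Deligne-Lusztig varieties; Newton stratification; EKOR stratification; Hodge-Newton decomposition}
\subjclass[2020]{11G18, 14G35, 20G25}

\begin{abstract}
G\"ortz, He and Nie proved that the basic locus of a Shimura variety with parahoric level is a union of EKOR strata exactly when all non-basic classes are Hodge-Newton decomposable. We prove a version of this theorem for one class at a time. A class $[b]$ is Hodge-Newton indecomposable if and only if some EKOR stratum meets both its Newton stratum and the basic locus. In that case the generic EKOR stratum on \emph{every} irreducible component of $X(\mu,b)_K$ meets the basic locus. The group, the coweight and the parahoric level are arbitrary, and the proof uses no classification. We also show that the finest common coarsening of the Newton and EKOR stratifications is, at every level, the stratification by Hodge-Newton type.

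One might expect that a single EKOR stratum meets all Newton strata of a given type. We prove this at Iwahori level for all groups, and at all levels for quasi-split simply laced groups. We show that it is false for $GSp_8$ with a paramodular level.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The special fiber of a Shimura variety with parahoric level carries two natural stratifications. In the Siegel case, the Newton stratification records the isogeny class of a $p$-divisible group, and the EKOR stratification of He and Rapoport \cite{HR} records information visible on the $p$-torsion. In general the two cut across each other in a complicated way, and the pattern changes with the level.

G\"ortz, He and Nie \cite[Theorem B]{GHN} determined when they do not cut across each other at all. The basic locus is a union of EKOR strata if and only if every non-basic class is Hodge-Newton decomposable. In particular this property is independent of the level. It holds only for a short list of data. For any other datum their theorem produces an EKOR stratum which meets the basic locus and \emph{some} other Newton stratum, without saying which. In this paper we determine which Newton strata occur in this way, and we show that such EKOR strata occur generically.

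Let $G$ be a connected reductive group over a non-archimedean local field $F$, and let $\mu$ be a conjugacy class of cocharacters. Let $K$ be the set of simple affine reflections of a standard parahoric subgroup defined over $F$. The Newton strata are indexed by the Kottwitz set $B(G,\mu)$, whose basic element we call $[b_0]$. The EKOR strata are indexed by a finite subset $\KAdm$ of the Iwahori-Weyl group. We write $B(G)_w$ for the set of classes which meet the stratum of $w$. The affine Deligne-Lusztig variety of $[b]\in B(G,\mu)$ decomposes as
\[
X(\mu,b)_K=\bigsqcup_{w\in\KAdm}X_{K,w}(b),
\]
and $X_{K,w}(b)\ne\emptyset$ if and only if $[b]\in B(G)_w$. Section~\ref{sec:prelim} has the definitions.

\subsection{Hodge-Newton indecomposable classes}

\begin{theoremA}[Corollary~\ref{cor:A}]\label{A}
Let $G$, $\mu$, $K$ be arbitrary and let $[b]\in B(G,\mu)$. The following are equivalent.
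\begin{enumerate}
\item The class $[b]$ is Hodge-Newton indecomposable.
\item There is $w\in\KAdm$ such that $B(G)_w$ contains both $[b]$ and $[b_0]$.
\item The union of the $X_{K,w}(b)$ with $[b_0]\in B(G)_w$ is dense in $X(\mu,b)_K$.
\end{enumerate}
In particular, conditions (2) and (3) do not depend on $K$.
\end{theoremA}

Applying (1)$\Leftrightarrow$(2) to all non-basic classes gives back the equivalence of G\"ortz, He and Nie quoted above. Its hard direction is proved in \cite[\S6]{GHN} by going through the Dynkin types and their maximal parahoric subgroups. Our argument is uniform.

There is a parallel in $p$-adic Hodge theory. Chen, Fargues and Shen \cite{CFS} characterized the fully Hodge-Newton decomposable data by the equality of the admissible and the weakly admissible locus. Viehmann \cite[Theorem 1.3]{Vi-BdR} refined this to a statement on single Newton strata and the weakly admissible locus. Theorem~\ref{A} is the corresponding refinement in the special fiber.

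\subsection{Hodge-Newton types}
The \emph{Hodge-Newton type} $J(b)$ of $[b]$ is the set of simple coroots which occur in $\mu^\diamond-\nu_b$. In the Siegel case it is equivalent to the $p$-rank. Among the classes of type $J(b)$ there is a smallest one, denoted $[b]^\flat$. It is basic exactly when $[b]$ is indecomposable. Theorem~\ref{A} is deduced from the first part of the following result.

\begin{theoremA}[Theorem~\ref{main}, Corollary~\ref{cor:B}]\label{B}
Let $G$, $\mu$, $K$ be arbitrary.
\begin{enumerate}
\item If $X_{K,w}(b)$ contains the generic point of an irreducible component of $X(\mu,b)_K$, then the smallest element of $B(G)_w$ is $[b]^\flat$.
\item A union of Newton strata is a union of EKOR strata if and only if it is a union of fibers of the Hodge-Newton type.
\end{enumerate}
\end{theoremA}

For example, on a Siegel modular variety with any parahoric level, a function which is constant on Newton strata and on EKOR strata is a function of the $p$-rank.

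\subsection{Full strata}
By Theorem~\ref{B}, two classes of the same type are linked by at most two EKOR strata, through $[b]^\flat$. The strongest statement one could hope for is that every type has a \emph{full} EKOR stratum, that is, one which meets all Newton strata of this type. This is often true, but not always.

\begin{theoremA}[Theorem~\ref{full}]\label{C}
Every Hodge-Newton type has a full EKOR stratum if $K=\emptyset$, and also if $G$ is quasi-split and simply laced and $K$ is arbitrary.

In contrast, for $GSp_8$ with the level given by polarizations of type $(1,1,p,p)$, no EKOR stratum meets both of the indecomposable classes with slopes $\{\frac14,\frac34\}$ and $\{\frac13,\frac12,\frac23\}$.
\end{theoremA}

Thus $[b_0]$ in Theorem~\ref{A} cannot be replaced by an arbitrary indecomposable class. Whether two non-basic classes share an EKOR stratum does depend on the level. We do not classify all triples $(G,\mu,K)$ which have full strata.

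\subsection{Earlier work}
That the Hodge-Newton type is constant on EKOR strata follows from \cite[\S4]{GHN}. This gives (2)$\Rightarrow$(1) in Theorem~\ref{A} and the ``if'' part of Theorem~\ref{B}(2).

For principally polarized abelian varieties, the prototype of our results is due to Oort \cite{Oo00,Oo01}, building on \cite{dJO}. The $a$-number is at most $1$ at the generic points of each Newton stratum, so the generic Ekedahl-Oort stratum of a given $p$-rank is full. He, Nie and Yu \cite{HNY1} computed $B(G)_w$ for elements with finite Coxeter part; see also \cite{SSY}. Their result gives full strata, and hence (1)$\Rightarrow$(2) in Theorem~\ref{A} and Theorem~\ref{B}(2), when $G$ is quasi-split and the level is contained in a very special parahoric subgroup. The remaining groups and levels, and the statement on all irreducible components, are the new content of Theorems~\ref{A} and~\ref{B}.

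The theorem of G\"ortz, He and Nie has been extended in other directions. He, Nie and Yu \cite{HNY2} determined the individual classes with $\dim X(\mu,b)_K=0$. Schremmer and Viehmann \cite{SV} classified and studied the data of depth less than $2$, the fully decomposable ones being those of depth at most $1$. For a given $w$, whether $B(G)_w$ contains the basic class is decided in \cite{GHN15}; see also \cite{Sch,Mu}. The smallest element of $B(G)_w$ was found by Viehmann \cite{Vi-min}, and her theorem is an essential input here.

\subsection{Plan of the proof}
Suppose that $B(G)_w$ contains $[b]$ but not $[b]^\flat$. By Viehmann's theorem, the stratum of $w$ then comes from a proper Levi subgroup $M$ (Section~\ref{sec:alcove}). In Section~\ref{sec:first} we find an affine root outside $M$ which is transversal to this stratum and does not lead out of the admissible locus. Moving along its root group preserves the Newton point and changes the EKOR stratum. Hence $X_{K,w}(b)$ has no interior point. Curves coming from root groups are a familiar tool in the study of connected components, see \cite{CKV}. Section~\ref{sec:second} proves Theorem~\ref{C}, and Section~\ref{sec:shimura} translates the results to Shimura varieties.

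\section{Notation and preliminaries}\label{sec:prelim}

\subsection{The group and its apartment}
We follow the conventions of \cite[\S2]{GHN}. Let $\brF$ be the completed maximal unramified extension of $F$, with residue field $\kk$ and Frobenius $\s$. Let $\varpi$ be a uniformizer of $F$ and put $\brG=G(\brF)$.

Passing to the adjoint group does not change the sets $B(G,\mu)$, $\Adm(\mu)$ and $B(G)_w$. It induces a local homeomorphism on $X(\mu,b)_K$ which respects the strata; cf.\ \cite[\S2.2]{GHN15} and \cite[\S3.3]{GHN}. So \emph{we assume that $G$ is adjoint} until Section~\ref{sec:shimura}.

Fix a $\s$-stable apartment in the building of $G$ over $\brF$ and a $\s$-stable alcove $\aa$ in it, with Iwahori subgroup $\brI$. A special vertex of $\aa$, chosen $\s$-fixed if $G$ is quasi-split, identifies the apartment with a vector space $V$. There is a reduced root system $\Phi$ such that the walls are the zero sets of the \emph{affine roots} $a=\a+n$, with $\a\in\Phi$ and $n\in\BZ$. We call $G$ simply laced if $\Phi$ is. We write $r_a$ for the reflection in $a$, and $\vec f$ for the linear part of an affine map $f$.

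Let $W_0\subset W_a\subset\tW$ be the finite Weyl group, the affine Weyl group and the Iwahori-Weyl group. They act faithfully on $V$. Let $\BS_0\subset\tSS$ be the sets of finite and affine simple reflections. For $i\in\BS_0$ we have the simple root $\a_i$, its coroot $\a_i^\vee$, the fundamental weight $\o_i$ and the fundamental coweight $\o_i^\vee$. The dominant chamber $V_+$ contains $\aa$, and $\bar v$ is the dominant $W_0$-conjugate of $v\in V$.

On $V$ we have $\s\in t^{\s(0)}W_0\,\s_0$, where $\s_0$ is linear and preserves $V_+$. For a $\s_0$-orbit $\CO\subset\BS_0$ put $\o_\CO=\sum_{i\in\CO}\o_i$. We fix a $W_0\rtimes\<\s_0\>$-invariant inner product. It identifies $V$ with its dual and defines the metric $d$ on the building. We write $\mu$ also for the dominant vector in $V$ defined by $\mu$, and $\mu^\diamond$ for its $\s_0$-average.

\subsection{$\s$-conjugacy classes}
We work in the coset $\brG\s$ of $\brG\rtimes\<\s\>$, which acts on the building. Then $\s$-conjugation of $b$ becomes conjugation of $b\s$. A dot denotes a lift of an element of $\tW$ or $\tW\s$.

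Let $\nu_b\in V_+$ be the Newton point of $[b]$. For $\varphi\in\tW\s$, let $\nu_\varphi$ be the orthogonal projection of $\varphi(x)-x$ to the fixed space of $\vec\varphi$. It is independent of $x\in V$. Every class contains some $\dot w$, and the Newton point of $[\dot w]$ is $\overline{\nu_{w\s}}$. The set $B(G,\mu)$ consists of the classes with the Kottwitz invariant of $\mu$ such that $\mu^\diamond-\nu_b$ is a non-negative combination of simple coroots.

\begin{theorem}[{\cite{HN18}; see \cite[Theorem 2.2]{GHN}}]\label{BGmu}
The Newton map identifies $B(G,\mu)$ with the set of $\s_0$-invariant $\nu\in V_+$ such that
\[
\<\mu+\s(0)-\nu,\o_\CO\>\in\BZ\quad\text{and}\quad\<\mu-\nu,\o_\CO\>\ge0
\]
for every $\s_0$-orbit $\CO$ with $\a_i(\nu)>0$ for $i\in\CO$.
\end{theorem}

Let $B(G)_w$ be the set of classes which meet $\brI\dot w\brI$. We recall the reduction method \cite{HN14,He14,He-CDM}. For $s\in\tSS$,
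\begin{equation}\label{DL}
B(G)_w=\begin{cases}B(G)_{sw\s(s)}&\text{if }\ell(sw\s(s))=\ell(w),\\
B(G)_{sw}\cup B(G)_{sw\s(s)}&\text{if }\ell(sw\s(s))=\ell(w)-2.\end{cases}
\end{equation}
Every $w$ can be brought to minimal length in its $\s$-conjugacy class by such steps, and $B(G)_w=\{[\dot w]\}$ if $w$ has minimal length. So the Newton points in $B(G)_w$ depend only on $\Phi$ and on the affine map $w\s$. With $2\rho$ the sum of the positive roots, it also follows that
\begin{equation}\label{length}
[b]\in B(G)_w\ \Longrightarrow\ \ell(w)\ge\<2\rho,\nu_b\>,\ \text{ with equality only if }B(G)_w=\{[b]\}.
\end{equation}

\subsection{EKOR strata and affine Deligne-Lusztig varieties}
Let $K\subset\tSS$ be $\s$-stable with $W_K$ finite. Let $\brK\supset\brI$ be the parahoric subgroup of $K$, and let $e\in\bar\aa$ be the barycenter of its facet. Then $\s(e)=e$, and the stabilizer of $e$ in $W_a$ is $W_K$. Let ${}^K\tW$ be the set of minimal representatives for $W_K\backslash\tW$. Thus $w\in{}^K\tW$ if and only if the simple affine roots belonging to $K$ are positive on $w\aa$. Put
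\[
\Adm(\mu)=\{w\in\tW;\ w\le t^\l\text{ for some }\l\in W_0\mu\},\qquad\KAdm=\Adm(\mu)\cap{}^K\tW.
\]
For $w\in{}^K\tW$ let $E_w$ be the set of $\brK$-$\s$-conjugates of elements of $\brI\dot w\brI$. It is stable under multiplication by the pro-unipotent radical of $\brK$, and the classes which meet it are those in $B(G)_w$. By \cite[\S3]{GH} and \cite[Theorem 6.1]{He16},
\[
\brK\Adm(\mu)\brK=\bigsqcup_{w\in\KAdm}E_w .
\]
We call the $E_w$ the EKOR strata of this set, and its intersections with the classes $[b]$ the Newton strata. Put
\begin{align*}
X(\mu,b)_K&=\{g\brK;\ g^{-1}b\s(g)\in\brK\Adm(\mu)\brK\},\\
X_{K,w}(b)&=\{g\brK;\ g^{-1}b\s(g)\in E_w\}.
\end{align*}
The first set is closed in the partial affine flag variety and locally of finite type (up to perfection), and the second is locally closed in it. Only the topology matters to us, so we use perfect schemes in both characteristics. By \cite{He16}, $X(\mu,b)_K\neq\emptyset$ if and only if $[b]\in B(G,\mu)$.

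\begin{proposition}[{Haines and He \cite[Corollary 4.4 and proof of Lemma 5.2]{HH}}]\label{HH}
Let $w\in\Adm(\mu)$ and $z\in W_0$. If $w(x)-x'\in z(V_+)$ for some $x,x'\in\aa$, then $w\le t^{z(\mu)}$.
\end{proposition}

\subsection{Root groups}
We use the following facts from Bruhat-Tits theory \cite{BT}. Label the root groups $U_\a\subset\brG$ by $\a\in\Phi$, in such a way that each element of $U_\a$ fixes a half-space $\a\gg0$ of $V$. For an affine root $a$, let $U_a\subset U_{\vec a}$ be the fixer of the half-space $a\ge0$. The quotient $U_a/U_{a+1}$ is an affine line, and
\begin{equation}\label{rank1}
U_a\smallsetminus U_{a+1}\ \subset\ \bigcup_{\dot r_a}U_{-a}\,\dot r_a\,U_{-a},
\end{equation}
where $\dot r_a$ runs over the lifts of $r_a$. For $x\in V$ let $\brG_x^+$ be the pro-unipotent radical of the parahoric subgroup of $x$. It contains $U_a$ whenever $a(x)>0$.

\section{Main results}

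\subsection{Hodge-Newton types}

\begin{definition}
For $[b]\in B(G,\mu)$, the \emph{Hodge-Newton type} of $[b]$ is
\[
J(b)=\{i\in\BS_0;\ \<\mu^\diamond-\nu_b,\o_i\>>0\}.
\]
We also put $D(b)=\{i\in\BS_0\smallsetminus J(b);\ \a_i(\nu_b)>0\}$. The class $[b]$ is \emph{Hodge-Newton indecomposable} if $D(b)=\emptyset$.
\end{definition}

Both sets are $\s_0$-stable. In terms of polygons, $D(b)$ is the set of break points of the Newton polygon which lie on the Hodge polygon. So $D(b)\ne\emptyset$ if and only if $[b]$ is decomposable for a proper standard Levi subgroup in the sense of \cite[Definition 3.1]{GHN}. The classes of type $J$ are called $J$-irreducible in \cite{HNY1}.

\begin{lemma}\label{types}
Let $[b],[b']\in B(G,\mu)$ and $J=J(b)$.
\begin{enumerate}
\item Each connected component of $J$ contains some $i$ with $\a_i(\mu^\diamond)>0$.
\item The set $D(b)$ consists of those $i\notin J$ which are adjacent to $J$ or satisfy $\a_i(\mu^\diamond)>0$. In particular it depends only on $J$.
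\item If $D(b)\cap J(b')=\emptyset$, then $J(b')\subset J$.
\item There is a smallest class $[b]^\flat$ of type $J$. It is the only class of type $J$ whose Newton point is killed by all $\a_j$ with $j\in J$.
\item The class $[b]$ is indecomposable if and only if $J=J(b_0)$, that is, $[b]^\flat=[b_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu^\diamond-\nu_b=\sum_{j\in J}c_j\a_j^\vee$ with $c_j>0$. The part of this sum belonging to a component of $J$ has positive norm. So some $\a_i$ in that component is positive on $\mu^\diamond-\nu_b$. As $\nu_b$ is dominant, (1) follows. Part (2) follows from
\begin{equation}\label{break}
\a_i(\nu_b)=\a_i(\mu^\diamond)+\sum_{j\in J}c_j\,|\a_i(\a_j^\vee)|\qquad(i\notin J).
\end{equation}

For (3), take a component of $J(b')$. It is disjoint from $D(b)$. So it meets $J$ by (1) and (2), and then it lies in $J$ by (2) and connectedness.

For (4), let $\nu^\flat$ be the orthogonal projection of $\mu^\diamond$, or equivalently of $\nu_b$, to $\bigcap_{j\in J}\ker\a_j$. Then $\nu_b-\nu^\flat$ is a $J$-dominant combination of the $\a_j^\vee$ with $j\in J$, so its coefficients are non-negative. Hence $\mu^\diamond-\nu^\flat$ is a combination of these coroots with positive coefficients. The computation \eqref{break} shows that $\nu^\flat$ is dominant and that $\a_i(\nu^\flat)>0$ exactly for $i\in D(b)$. For such $i$ we have $\<\nu^\flat,\o_i\>=\<\nu_b,\o_i\>$. So $\nu^\flat$ defines a class in $B(G,\mu)$ by Theorem~\ref{BGmu}, and this class has the stated properties.

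Since $D(b_0)=\emptyset$, part (5) follows from (2) and (3).
\end{proof}

The next statement is essentially contained in \cite[\S4]{GHN}. We derive it in Section~\ref{sec:const}.

\begin{proposition}\label{const}
For $w\in\Adm(\mu)$, all classes in $B(G)_w$ have the same Hodge-Newton type.
\end{proposition}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $[b]\in B(G,\mu)$ and $w\in\KAdm$. Suppose that $X_{K,w}(b)$ contains the generic point of an irreducible component of $X(\mu,b)_K$. Then $[b]^\flat$ is the smallest element of $B(G)_w$.
\end{theorem}

The proof occupies Sections~\ref{sec:alcove} and~\ref{sec:first}.

\begin{corollary}\label{cor:A}
Conditions (1), (2) and (3) of Theorem~\ref{A} are equivalent.
\end{corollary}

\begin{proof}
Theorem~\ref{main} and Lemma~\ref{types}(5) give (1)$\Rightarrow$(3). Since $X(\mu,b)_K\ne\emptyset$, (3) implies (2). Proposition~\ref{const} and Lemma~\ref{types}(5) give (2)$\Rightarrow$(1).
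\end{proof}

\begin{corollary}\label{cor:B}
Let $\mathcal B\subset B(G,\mu)$. The union of the Newton strata indexed by $\mathcal B$ is a union of EKOR strata if and only if $\mathcal B$ is a union of fibers of $[b]\mapsto J(b)$.
\end{corollary}

\begin{proof}
The ``if'' part is Proposition~\ref{const}. Conversely, suppose that each $B(G)_w$ with $w\in\KAdm$ is contained in $\mathcal B$ or disjoint from it. By Theorem~\ref{main}, $[b]\in\mathcal B$ if and only if $[b]^\flat\in\mathcal B$. The class $[b]^\flat$ depends only on $J(b)$.
\end{proof}

\begin{remark}
Condition (5) of \cite[Theorem 3.3]{GHN} says that the basic Newton stratum is a union of EKOR strata; see \cite[Proposition 5.6, Lemma 5.8]{GHN}. So the equivalence (1)$\Leftrightarrow$(5) of that theorem is the case $\mathcal B=\{[b_0]\}$ of Corollary~\ref{cor:B}.
\end{remark}

\subsection{Full strata}
We call $w\in\Adm(\mu)$ \emph{full of type $J$} if $B(G)_w$ is the set of all classes of type $J$ in $B(G,\mu)$.

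\begin{theorem}\label{full}
Let $J$ be the type of some class in $B(G,\mu)$.
\begin{enumerate}
\item The set $\Adm(\mu)$ contains a full element of type $J$.
\item If $G$ is quasi-split and simply laced, then $\KAdm$ contains a full element of type $J$, for every $K$.
\item Let $G=PGSp_8$, $\mu=(\frac12,\frac12,\frac12,\frac12)$ and $K=\tSS\smallsetminus\{s_2\}$. Let $[b_1]$ and $[b_2]$ be the indecomposable classes with Newton points $(\frac14,\frac14,\frac14,\frac14)$ and $(\frac16,\frac16,\frac16,0)$. Then no $B(G)_w$ with $w\in\KAdm$ contains both.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:second}.

\section{Alcove elements}\label{sec:alcove}

\subsection{Two known results}
In this section and the next, $v$ denotes a vector in the coroot lattice of $\Phi$. Let $M_v\subset\brG$ be the semistandard Levi subgroup with roots $\{\a;\ \a(v)=0\}$. Let $N_v$ be the group generated by the $U_\a$ with $\a(v)>0$.

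\begin{definition}[\cite{GHKR,GHN15}]
An element $w\in\tW$ is a \emph{$(v,\s)$-alcove element} if the linear part of $w\s$ fixes $v$, and every affine root $a$ with $\vec a(v)>0$ which is positive on $\aa$ is also positive on $w\aa$.
\end{definition}

\begin{theorem}[{Viehmann \cite[Theorem 1.1(1)]{Vi-min}}]\label{viehmann}
For every $w\in\tW$ the set $B(G)_w$ has a smallest element. There is a $v$ such that $w$ is a $(v,\s)$-alcove element and the Newton point of this smallest element is $\overline{\nu'}$, where $\nu'$ is the orthogonal projection of $\nu_{w\s}$ to $\bigcap_{\a(v)=0}\ker\a$.
\end{theorem}

Viehmann states this for unramified groups, and the general case follows. Indeed, $w\s=w'\s_0$ for an element $w'$ of the Iwahori-Weyl group of the unramified adjoint group attached to $(\Phi,\s_0)$. By \eqref{DL}, the statement depends only on this affine map.

\begin{lemma}[{Nie \cite[Lemma 2.1]{Ni15}; see \cite[Lemma 4.5]{GHN}}]\label{nie}
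Let $w$ be a $(v,\s)$-alcove element, and let $a$ be an affine root with $\vec a(v)=0$ and $\ell(r_aw)=\ell(w)+1$. Then $r_aw$ is a $(v,\s)$-alcove element.
\end{lemma}

\subsection{Conjugation into the Levi subgroup}
Let $R$ be the integral closure of the polynomial ring $\kk[\zeta]$ in an algebraic closure of $\kk(\zeta)$. Put $\brF_R=R(\!(\varpi)\!)$ or $\brF_R=W_{\CO_F}(R)[1/\varpi]$, according to the characteristic of $F$. We need two forms of a standard argument.

\begin{lemma}\label{lang}
Let $w$ be a $(v,\s)$-alcove element, let $\g\in(\brI\cap M_v)\dot w\s$, and let $N$ be $N_v$ or $N_{-v}$.
\begin{enumerate}
\item For each $n\in N(\brF_R)$ there is $h\in N(\brF_R)$ with $h^{-1}\g h=n\g$.
\item For $l\in\BZ$ let $N^{(l)}$ be the conjugate of $\brI\cap N$ by $t^{lv}$. For each $n\in N^{(l)}$ there is $h\in N^{(l)}$ with $h^{-1}\g h=n\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
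Let $\theta$ be conjugation by $\g$. We have to solve $h^{-1}\theta(h)=n$. The weights of $v$ define a finite $\theta$-stable filtration of $N$ by normal subgroups. Its graded pieces are vector groups on which $\theta$ is $\s$-linear. It suffices to solve the equation on each piece.

(1) By the Dieudonn\'e-Manin theorem, each piece has a basis in which some power $\theta^r$ acts on every coordinate by an operator $\varpi^m\s^r$. The operator $\varpi^m\s^r-1$ is surjective on $\brF_R$. For $m\ne0$ use a geometric series and the perfectness of $R$. For $m=0$ solve successive Artin-Schreier equations in $R$. So $\theta^r-1$ is surjective, and hence so is $\theta-1$.

(2) The group $N^{(l)}$ is normalized by $\brI\cap M_v$, and $w\s$ commutes with $t^{lv}$. So the alcove condition shows that $N^{(l)}$ is mapped into itself by $\theta$ if $N=N_{-v}$, and by $\theta^{-1}$ if $N=N_v$. In the second case rewrite the equation as $h^{-1}\theta^{-1}(h)=\theta^{-1}(n)^{-1}$. The graded pieces of $N^{(l)}$ are $\CO_{\brF}$-lattices. For any $\s^{\pm1}$-linear endomorphism $f$ of such a lattice, $f-1$ is surjective.
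\end{proof}

The next result is \cite[Theorem 2.1.2]{GHKR} for split groups and \cite[Theorem 3.3.1]{GHN15} for tamely ramified groups. We recall the argument to make clear that it works for every $G$.

\begin{proposition}\label{levi}
Let $w$ be a $(v,\s)$-alcove element. Then every element of $\brI\dot w\brI\s$ is $\brI$-conjugate to an element of $(\brI\cap M_v)\dot w\s$.
\end{proposition}

\begin{proof}
Let $\brI=I_0\supset I_1\supset\cdots$ be the Moy-Prasad filtration at a generic point of $\aa$, numbered consecutively. The $I_j$ are normal in $\brI$ and shrink to $1$. For each $j$ we have $I_j=I_{j+1}(I_j\cap H)$, where $H$ is one of $M_v$, $N_v$, $N_{-v}$.

We may start with $\g\in I_0\,\dot w\s$. Suppose that $\g\in I_j\g_j$ with $\g_j\in(\brI\cap M_v)\dot w\s$, and write $\g\in I_{j+1}n\g_j$ with $n\in I_j\cap H$. If $H=M_v$, put $\g_{j+1}=n\g_j$. Otherwise Lemma~\ref{lang}(2) gives $h\in\brI\cap H$ with $h^{-1}\g_jh=n\g_j$. We then replace $\g$ by $h\g h^{-1}\in I_{j+1}\g_j$ and put $\g_{j+1}=\g_j$. As $j\to\infty$ the elements $n$ tend to $1$. The groups $N^{(l)}$ form a basis of neighborhoods of $1$ in $N$, so the elements $h$ can be chosen to tend to $1$ as well. Hence the process converges.
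\end{proof}

\subsection{Proof of Proposition~\ref{const}}\label{sec:const}
Let $[b],[b']\in B(G)_w$. By Lemma~\ref{types}(3) and symmetry, it suffices to show that $D(b)\cap J(b')=\emptyset$. Assume $D(b)\neq\emptyset$, and let $v_0$ be a positive multiple of $\sum_{i\in D(b)}\o_i^\vee$ in the coroot lattice. Then $[b]$ is Hodge-Newton decomposable for $M_{v_0}$. By \cite[Proposition 4.16]{GHN} there is $v\in W_0v_0$, fixed by $\vec\s$, such that $w$ is a $(v,\s)$-alcove element and $\<\nu_{w\s},v\>=\<\mu,v_0\>$.

The group $M_v$ is $\s$-stable and contains $\dot w$. By Proposition~\ref{levi}, $[b']$ has a representative in $(\brI\cap M_v)\dot w$. It has the same Kottwitz invariant for $M_v$ as $\dot w$. So its Newton point for $M_v$ differs from $\nu_{w\s}$ by a vector orthogonal to $v$. Therefore $\<\nu_{b'},v_0\>\ge\<\nu_{w\s},v\>=\<\mu^\diamond,v_0\>$. This forces $D(b)\cap J(b')=\emptyset$. \qed

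\section{First part of the proof: generic strata}\label{sec:first}

\subsection{Bruhat intervals}
Let $W_v$ be the group of $y\in W_a$ with $\<y(x),v\>=\<x,v\>$ for all $x\in V$. A reflection $r_a$ lies in $W_v$ if and only if $\vec a(v)=0$. The following lemma is in the spirit of known results on Bruhat interval polytopes \cite{TW}.

\begin{lemma}\label{diamond}
Let $y\le y'$ in $\tW$. If all elements of $[y,y']$ which cover $y$ lie in $W_vy$, then $y'\in W_vy$.
\end{lemma}

\begin{proof}
We show by induction on the length that each $z\in[y,y']$ lies in $W_vy$. We may assume $\ell(z)\ge\ell(y)+2$. Choose $z'\in[y,z]$ of length $\ell(z)-2$. The interval $[z',z]$ has exactly two middle elements \cite[Lemma 2.7.3]{BB}. Write them as $r_1z'$ and $r_2z'$, and write $z=r_3r_1z'=r_4r_2z'$, with reflections $r_i=r_{a_i}$. By induction $z'\in W_vy$ and $r_1,r_2\in W_v$. Hence $r_4r_3=r_2r_1\in W_v$. This means that $\<r_3x,v\>=\<r_4x,v\>$ for all $x$, that is,
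\[
\<\vec a_3^{\,\vee},v\>\,a_3=\<\vec a_4^{\,\vee},v\>\,a_4 .
\]
Since $r_3\ne r_4$, the affine functions $a_3$ and $a_4$ are linearly independent. So both coefficients vanish. Thus $r_3\in W_v$ and $z\in W_vy$.
\end{proof}

\subsection{A transversal root}

\begin{proposition}\label{root}
Let $w\in\KAdm$ be a $(v,\s)$-alcove element with $\<\nu_{w\s},v\>\ne\<\mu,\bar v\>$. Then there is an affine root $a$ such that
\[
\vec a(v)\ne0,\qquad a(e)<0,\qquad a<0\text{ on }w\aa,\qquad r_aw\in W_K\Adm(\mu).
\]
\end{proposition}

\begin{proof}
Choose $x\in\aa$ such that $w(x)-e$ is regular, and let $\l\in W_0\mu$ lie in the closed chamber of $w(x)-e$. Proposition~\ref{HH}, applied with $x'$ close to $e$, gives $w\le t^\l$. If $a$ is a simple affine root belonging to $K$, then $\vec a(w(x)-e)=a(w(x))>0$, so $\vec a(\l)\ge0$. Hence $t^\l\in{}^K\tW$. By \cite[Theorem 2.5.5]{BB} there is a chain
\[
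w=z_0<z_1<\dots<z_n=t^\l
\]
in ${}^K\tW$ with $\ell(z_{j+1})=\ell(z_j)+1$. All $z_j$ lie in $\KAdm$.

Suppose that all $z_j$ lie in $W_vw$. Then $t^\l$ is a $(v,\s)$-alcove element by Lemma~\ref{nie}. So $\a(\l)\ge0$ whenever $\a(v)>0$. Thus $\l$ and $v$ lie in a common closed chamber, and
\[
\<\mu,\bar v\>=\<\l,v\>=\<t^\l(e)-e,v\>=\<w(e)-e,v\>=\<w\s(e)-e,v\>=\<\nu_{w\s},v\>.
\]
This contradicts the hypothesis. So some $z=z_j$ does not lie in $W_vw$.

Let $w_K$ be the longest element of $W_K$. Then $w_Kw\le w_Kz$, because $w,z\in{}^K\tW$. We apply Lemma~\ref{diamond} to this pair and to the vector $\vec w_K(v)$. It gives a reflection $r'$ with
\[
w_Kw<r'w_Kw\le w_Kz,\qquad r:=w_Kr'w_K\notin W_v .
\]
By the subword property $r'w_Kw\in W_K\Adm(\mu)$, and hence $rw\in W_K\Adm(\mu)$. The wall of $r'$ does not separate $\aa$ from $w_Kw\aa$. So we can write $r=r_a$ with $a$ negative on both $w_K\aa$ and $w\aa$. In particular $a(e)\le0$. Finally, $w_Kw$ is the longest element of $W_Kw$. Therefore $r'\notin W_K$, so $r\notin W_K$, and $a(e)\ne0$.
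\end{proof}

\subsection{Leaving the stratum}
The element $r_aw$ need not lie in ${}^K\tW$. So its Iwahori double coset does not by itself determine an EKOR stratum, and a separate argument is needed. The one below is a metric version of B\'edard's iteration, as used in \cite{Lu}.

\begin{proposition}\label{leave}
Let $w\in{}^K\tW$, and let $a$ be an affine root with $a(e)<0$ and $a<0$ on $w\aa$. Let $m\in\brI$ and $u\in U_a\smallsetminus U_{a+1}$. Then $mu\dot w$ lies in $\brI\dot r_a\dot w\brI$ and does not lie in $E_w$.
\end{proposition}

\begin{proof}
By \eqref{rank1}, $u=u'\dot r_au''$ with $u',u''\in U_{-a}$. The group $U_{-a}$ lies in $\brI\cap\dot w\brI\dot w^{-1}$. This proves the first claim.

Put $\varphi=w\s$ and $\g=mu\dot w\s$. Suppose that $mu\dot w\in E_w$. Then $g^{-1}\g g\in i\,\dot w\s\,\brI$ for some $g\in\brK$ and $i\in\brI$. Let $A_0$ be the set of points of $\bar\aa$ fixed by $g$, and let $A\subset V$ be its affine span. Note that $e\in A_0$. We claim that
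\begin{equation}\label{claim}
a(\varphi x)=0\quad\text{and}\quad\varphi x\in A\qquad\text{for all }x\in A_0.
\end{equation}

Let $x\in A_0$ and put $q=\varphi x\in w\bar\aa$. Then $muq=\g x=giq$. The elements $g,i,m,u'$ fix $e$, and $u''$ fixes $q$. Hence
\[
d(e,q)=d(e,giq)=d(e,muq)=d(e,r_aq).
\]
On the other hand, a direct computation in $V$ gives
\[
d(e,r_aq)^2-d(e,q)^2=|\vec a^{\,\vee}|^2\,a(e)\,a(q).
\]
Since $a(e)\ne0$, we get $a(q)=0$.

It follows that $u$ fixes $q$, so $mq=giq$. Thus $m^{-1}gi$ fixes $e$ and $q$, and hence the segment between them. For small $\varepsilon>0$, the point $q'=e+\varepsilon(q-e)$ lies in $\bar\aa$. Indeed, the simple affine roots outside $K$ are positive at $e$, and those in $K$ vanish at $e$ and are non-negative at $q$. So $q'$ is fixed by $m$ and $i$, and therefore by $g$. Thus $q'\in A_0$ and $q\in A$. This proves \eqref{claim}.

By \eqref{claim}, $\varphi A\subset A$, and hence $\varphi A=A$ by dimension. Moreover $a$ vanishes on $\varphi A$. Since $e\in A$, this contradicts $a(e)<0$.
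\end{proof}

\subsection{Strata without interior points}

\begin{proposition}\label{interior}
Let $w\in\KAdm$ be a $(v,\s)$-alcove element with $\<\nu_{w\s},v\>\ne\<\mu,\bar v\>$. Then $X_{K,w}(b)$ has empty interior in $X(\mu,b)_K$, for every $b$.
\end{proposition}

\begin{proof}
Take a $\kk$-point of $X_{K,w}(b)$. By Proposition~\ref{levi}, after $\s$-conjugating $b$ we may assume that it is the base point $\brK$ and that $b=m\dot w$ with $m\in\brI\cap M_v$. Put $\g=b\s$.

Let $a$ be as in Proposition~\ref{root}. Then $U_a$ lies in one of the groups $N=N_{\pm v}$. Choose a morphism $\zeta\mapsto u(\zeta)$ from the perfect affine line to $U_a$, with $u(0)=1$ and $u(\zeta)\notin U_{a+1}$ for $\zeta\ne0$. Then $mu(\zeta)m^{-1}\in N(\brF_R)$. By Lemma~\ref{lang}(1) there is $h\in N(\brF_R)$ with
\[
h^{-1}b\,\s(h)=m\,u(\zeta)\,\dot w .
\]
Let $y_0$ be a $\kk$-point of $\operatorname{Spec}R$ above $\zeta=0$. Then $h(y_0)$ commutes with $\g$. Replacing $h$ by $h(y_0)^{-1}h$, we may assume $h(y_0)=1$.

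The element $h$ defines a morphism from $\operatorname{Spec}R$ to the partial affine flag variety which sends $y_0$ to the base point. By Proposition~\ref{leave}, and since $r_aw\in W_K\Adm(\mu)$, it sends every $\kk$-point with $\zeta\neq0$ into $X(\mu,b)_K\smallsetminus X_{K,w}(b)$. These points are dense in $\operatorname{Spec}R$, because $R$ is a domain which is integral over $\kk[\zeta]$. So the base point lies in the closure of $X(\mu,b)_K\smallsetminus X_{K,w}(b)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
The set $X_{K,w}(b)$ is locally closed and contains a generic point of $X(\mu,b)_K$. So it has non-empty interior. Let $[b']$ be the smallest element of $B(G)_w$, and take $v$ and $\nu'$ as in Theorem~\ref{viehmann}, so that $\nu_{b'}=\overline{\nu'}$. By Proposition~\ref{interior} we have $\<\nu_{w\s},v\>=\<\mu,\bar v\>$. The vector $\bar v$ is $\s_0$-invariant, since the linear part of $w\s$ fixes $v$. Hence
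\[
\<\mu^\diamond,\bar v\>=\<\nu_{w\s},v\>=\<\nu',v\>\le\<\nu_{b'},\bar v\>\le\<\mu^\diamond,\bar v\>,
\]
and both inequalities are equalities.

The second equality shows that $\a_j(\bar v)=0$ for all $j\in J(b')$. The first shows that $\nu'$ and $v$ lie in a common closed chamber, so that one element of $W_0$ sends $(\nu',v)$ to $(\nu_{b'},\bar v)$. Every root which kills $v$ kills $\nu'$. Therefore $\a_j(\nu_{b'})=0$ for all $j\in J(b')$. Now $J(b')=J(b)$ by Proposition~\ref{const}, and so $[b']=[b]^\flat$ by Lemma~\ref{types}(4). \qed

\section{Second part of the proof: full strata}\label{sec:second}

\subsection{A cross-section}
We use a loop version of Steinberg's cross-section. For its relation to Newton points see Ivanov \cite{Iv} and Nie \cite{Ni23}; the idea goes back to the Cayley-Hamilton method of \cite{Oo00}. We need to control its position relative to an arbitrary point of the apartment, so we give a complete proof.

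Let $\Delta\subset\BS_0$ be $\s_0$-stable, with orbits $\CO_1,\dots,\CO_r$. Choose one element in each orbit. Up to the end of Section~\ref{sec:sl}, we denote the chosen simple roots and reflections by $\a_1,\dots,\a_r$ and $s_1,\dots,s_r$. Recall that the fixed space of the twisted Coxeter element $s_1\cdots s_r\s_0$ is spanned by the $\o_\CO$ with $\CO\not\subset\Delta$.

\begin{proposition}\label{cross}
Let $\varphi=s_1\cdots s_r\,t^\eta\s_0$ lie in $W_at^\mu\s$. Let $x\in V$, and let $[b]\in B(G,\mu)$ have Newton point $\nu$. Suppose that
\begin{enumerate}
\item[(i)] $\<\eta-\nu,\o_\CO\>=0$ for all $\CO\not\subset\Delta$;
\item[(ii)] $\<\varphi(x)-x-\nu,\o_{\CO_j}\>>0$ for all $j$ with $\a_j(\nu)>0$.
\end{enumerate}
Then $\dot\varphi\,\brG_x^+$ contains a $\brG$-conjugate of $b\s$.
\end{proposition}

\begin{proof}
Let $Q=\{j;\ \a_j(\nu)>0\}$. The coweight $\eta$ is congruent to $\mu+\s(0)$ modulo the coroot lattice. So $m_j=\<\eta-\nu,\o_{\CO_j}\>$ is an integer for $j\in Q$, by Theorem~\ref{BGmu}. For $j\in Q$ put $a_j=m_j-\a_j$ and choose $u_j\in U_{a_j}\smallsetminus U_{a_j+1}$. For $j\notin Q$ put $u_j=1$. Write $\dot\varphi=\dot s_1\cdots\dot s_r\,z$, where $z$ lifts $t^\eta\s_0$, and define
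\[
\g=(\dot s_1u_1)\cdots(\dot s_ru_r)\,z .
\]

\emph{Step 1: $\g\in\dot\varphi\,\brG_x^+$.} Put $\varphi_{>j}=s_{j+1}\cdots s_rt^\eta\s_0$. Then $\dot\varphi^{-1}\g$ is a product of elements of the groups $U_{a_j\circ\varphi_{>j}}$ with $j\in Q$. Among $s_1,\dots,s_r,\s_0$, only $s_j$ changes the pairing with $\o_{\CO_j}$. So $\<\varphi(x)-x,\o_{\CO_j}\>=\<\eta,\o_{\CO_j}\>-\a_j(\varphi_{>j}x)$. By (ii),
\[
a_j(\varphi_{>j}x)=\<\varphi(x)-x-\nu,\o_{\CO_j}\>>0 .
\]
Hence these groups lie in $\brG_x^+$. In particular $\g$ has the same Kottwitz invariant as $b\s$. It remains to show that its Newton point is $\nu$.

\emph{Step 2: a factorization of $\g$.} For $j\in Q$ put $\psi_j=s_jr_{a_j}=t^{-m_j\a_j^\vee}$. By \eqref{rank1},
\[
\dot s_ju_j=u_j^-\,\dot\psi_j\,u_j^+,\qquad u_j^-\in U_{-\a_j-m_j},\quad u_j^+\in U_{\a_j-m_j}.
\]
For $j\notin Q$ put $\psi_j=s_j$. Let $\psi=\psi_1\cdots\psi_r\,t^\eta\s_0$, and write it as $\psi_{<j}\psi_j\psi_{>j}$ in the obvious way. The fixed space of $\vec\psi$ is spanned by the $\o_{\CO_j}$ with $j\in Q$ and the $\o_\CO$ with $\CO\not\subset\Delta$. It contains $\nu$, and it is orthogonal to $\psi(0)-\nu$ by (i) and the choice of the $m_j$. So $\nu_\psi=\nu$.

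Conjugation by any of the $\psi_l$ changes the root of $u_j^\pm$ only by a combination of the $\a_l$ with $l\notin Q$. Take such conjugates of $u_j^+$ and $u_{j'}^-$ with $j\ne j'$. A positive combination of their roots has coefficients of opposite signs at $\a_j$ and $\a_{j'}$. So it is not a root, and the two conjugates commute. We can therefore move all $u_j^-$ to the left and all $u_j^+$ to the right. This gives $\g=n^-\dot\psi\,n^+$, where $n^\pm$ is a product of elements of the groups $U_{f_j^\pm}$ with $j\in Q$, and
\[
f_j^+=\a_j\circ\psi_{>j}-m_j,\qquad f_j^-=-\a_j\circ\psi_{<j}^{-1}-m_j .
\]

\emph{Step 3: an axis for $\g$.} If $Q=\emptyset$ then $\g=\dot\psi$ and we are done. So assume $Q\ne\emptyset$. The set $Y=\{y\in V;\ \psi(y)=y+\nu\}$ is an affine space under the fixed space of $\vec\psi$. For $y\in Y$ we have $\psi_j\psi_{>j}(y)=\psi_{<j}^{-1}(y)+\nu$. Applying $\a_j$ gives
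\[
f_j^+(y)+f_j^-(y)=\a_j(\nu)>0\qquad(j\in Q).
\]
Translating $y$ by a multiple of $\o_{\CO_j}$ changes $f_j^+(y)$ and no other $f_l^+(y)$. So we can choose $y\in Y$ with $f_j^\pm(y)>0$ for all $j\in Q$. Then $n^+$ and $n^-$ fix a neighborhood of $y$ in $V$.

The segment $[y,\g y]=n^-[y,y+\nu]$ therefore leaves $y$ inside $V$ in the direction $\nu$. Likewise $[y,\g^{-1}y]=(n^+)^{-1}[y,y-\nu]$ leaves $y$ in the direction $-\nu$. So the union of the segments $\g^n[y,\g y]$ with $n\in\BZ$ is a local geodesic in the building, and hence a geodesic. Thus the $V_+$-valued distance from $y$ to $\g^ny$ is $n\nu$ for $n\ge0$.

For any element of $\brG\s$ and any point $y$, this distance divided by $n$ tends to the Newton point. Indeed, the limit is independent of $y$ and invariant under conjugation, and the assertion is clear for the elements $\dot w\s$. So $\g$ has Newton point $\nu$.
\end{proof}

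\subsection{Proof of Theorem~\ref{full}(1)}
By Lemma~\ref{types}(2), all classes $[b]$ of type $J$ have the same set $D=D(b)$. Take $\Delta=\BS_0\smallsetminus D$. For $\CO\subset D$ we have $\<\s(0),\o_\CO\>\in\BZ$ by Theorem~\ref{BGmu}. So there is $\eta$, congruent to $\mu+\s(0)$ modulo the coroot lattice, with $\<\eta-\mu,\o_\CO\>=0$ for all $\CO\subset D$. Put $\varphi=s_1\cdots s_rt^\eta\s_0\in W_at^\mu\s$.

The vector $\mu-\varphi(0)$ is orthogonal to the fixed space of $\vec\varphi$. So it lies in the image of $\vec\varphi-1$, and there is $x\in V$ with $\varphi(x)=x+\mu$. Let $[b]$ have type $J$. Condition (i) of Proposition~\ref{cross} holds because $D\cap J=\emptyset$. Condition (ii) holds because every $i\in\Delta$ with $\a_i(\nu_b)>0$ lies in $J$. So $\dot\varphi\brG_x^+$ meets all classes of type $J$.

Choose $y\in W_a$ with $x'=y(x)\in\bar\aa$. Write $y\varphi y^{-1}=w'\s$ and $\l=\vec y(\mu)$. Then $t^{-\l}w'$ lies in $W_a$ and sends $\s(x')\in\bar\aa$ to $x'$. Since $\bar\aa$ is a fundamental domain for $W_a$, we get $\s(x')=x'$ and $w'\in t^\l W_{K'}$. Here $K'$ is the $\s$-stable set of simple reflections fixing $x'$. Hence $\dot w'\brG_{x'}^+$ lies in a single EKOR stratum $E_w$ of level $K'$, with $w\in\Adm(\mu)$. So $B(G)_w$ contains all classes of type $J$, and no others by Proposition~\ref{const}. \qed

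\subsection{Proof of Theorem~\ref{full}(2)}\label{sec:sl}
We may assume that $G$ is simple over $F$. Enlarging $K$ shrinks $\KAdm$, so we may also assume that $\Theta=\tSS\smallsetminus K$ is a single $\s$-orbit. Since $G$ is quasi-split, $\s=\s_0$. If $e$ is a special vertex, we take it as the origin and put $x=0$. Otherwise $\Theta\subset\BS_0$, and we put
\[
x=\frac1n\sum_{i\in\Theta}\o_i^\vee,\qquad n=\sum_{i\in\Theta}\vartheta(\o_i^\vee),
\]
where $\vartheta$ is the highest root of any component of $\Phi$. Here $n\ge2$, because $e$ is not special. In both cases $x$ is a $\s$-fixed point of the facet of $K$.

Take $\Delta=J$. By Lemma~\ref{types}(1) we can order the orbits and choose their representatives so that each $\a_j$ satisfies $\a_j(\mu)>0$ or is adjacent to some $\a_l$ with $l<j$. A similar choice is made in \cite[\S6]{GHN}. The roots $\beta_j=s_1\cdots s_{j-1}(\a_j)$ satisfy
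\[
\beta_j=\a_j+\sum_{l<j}|\a_j(\a_l^\vee)|\,\beta_l .
\]
So $\beta_j(\mu)\ge1$ by induction. The element $t^\mu s_1\cdots s_{j-1}$ sends $\a_j$ to the affine root $\beta_j-\beta_j(\mu)$, which is negative on $\aa$. Hence $t^\mu s_1\cdots s_j<t^\mu s_1\cdots s_{j-1}$ for all $j$. In particular $w'=t^\mu s_1\cdots s_r\in\Adm(\mu)$.

We apply Proposition~\ref{cross} to $\varphi=w'\s$ and a class of type $J$ with Newton point $\nu$. Condition (i) is clear. For (ii) we compute
\[
\<\varphi(x)-x-\nu,\o_{\CO_j}\>=\<\mu-\nu,\o_{\CO_j}\>-\delta_j(x),\qquad\delta_j=s_r\cdots s_{j+1}(\a_j).
\]
If $\a_j(\nu)>0$, the first term on the right is a positive integer, by Theorem~\ref{BGmu} and since $\CO_j\subset J$. Since $\Phi$ is simply laced, $\delta_j$ is a sum of distinct elements of $\{\a_1,\dots,\a_r\}$. At most one of them belongs to $\Theta$. So $\delta_j(x)\le\frac12$, and (ii) holds.

Thus $\dot w'\brG_x^+$ meets all classes of type $J$. As $\brG_x^+$ is the pro-unipotent radical of $\brK$, this coset lies in a single $E_w$ with $w\in\KAdm$. By Proposition~\ref{const}, $w$ is full. \qed

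\subsection{Proof of Theorem~\ref{full}(3)}
Put $h=\frac12$. Here $V=\BR^4$ and $\aa=\{h>x_1>x_2>x_3>x_4>0\}$, and $\s$ acts trivially. The reflection $s_0$ replaces $x_1$ by $1-x_1$, the reflection $s_i$ swaps $x_i$ and $x_{i+1}$ for $1\le i\le3$, and $s_4$ negates $x_4$. The element of length zero in $W_at^\mu$ is
\[
\t(x)=(h-x_4,\,h-x_3,\,h-x_2,\,h-x_1).
\]
It fixes $e=(h,h,0,0)$, and $\t s_i\t^{-1}=s_{4-i}$. We have $\o_i(x)=x_1+\dots+x_i$ and $2\rho=(8,6,4,2)$. So $[b_1]$ and $[b_2]$ exist by Theorem~\ref{BGmu}, both have type $\BS_0$, and $\<2\rho,\nu_{b_1}\>=5$.

Suppose that $w\in\KAdm$ and $[b_1],[b_2]\in B(G)_w$. Then:
\begin{enumerate}
\item[(a)] $\ell(w)\ge6$, by \eqref{length}.
\item[(b)] There is no $j$ with $w(x)_j=x_j\pm h$ for all $x$. Otherwise the Newton point of $[\dot w]$ would have first entry $h$. Its type would not be $\BS_0$, contrary to Proposition~\ref{const}.
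\end{enumerate}

By \cite{KR}, $w(e)-e$ lies in the convex hull $[-h,h]^4$ of $W_0\mu$. Also $w(e)\in W_ae$ has two coordinates in $\BZ$ and two in $h+\BZ$. So $w(e)$ is $W_K$-conjugate to $e$, to $(h,0,h,0)$ or to $(0,0,h,h)$. The minimal elements of the corresponding double cosets are $\t$, $s_2\t$ and $y\t$, where $y=s_2s_1s_3s_2$. Explicitly,
\begin{align*}
s_2\t(x)&=(h-x_4,\,h-x_2,\,h-x_3,\,h-x_1),\\
y\t(x)&=(h-x_2,\,h-x_1,\,h-x_4,\,h-x_3).
\end{align*}
The elements of ${}^K\tW$ in these double cosets are $\t$ and the following products, in which lengths add:
\begin{align*}
&s_2\t\,u'u'',&&u'\in\{1,s_1,s_1s_0,s_1s_0s_1\},&&u''\in\{1,s_3,s_3s_4,s_3s_4s_3\};\\
&y\t\,u'u'',&&u'\in\{1,s_0,s_0s_1,s_0s_1s_0\},&&u''\in\{1,s_4,s_4s_3,s_4s_3s_4\}.
\end{align*}
In the first line, $\ell(u')=3$ gives $w(x)_2=x_2-h$, and $\ell(u'')=3$ gives $w(x)_3=x_3+h$. The other elements of this line have length at most $5$. In the second line, $\ell(u')\ge2$ gives $w(x)_2=x_2-h$, and $\ell(u'')\ge2$ gives $w(x)_3=x_3+h$. So (a) and (b) leave only
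\[
w=y\t s_0s_4,\qquad\ell(w)=6 .
\]

For this element, $s_2ws_2=s_1s_3s_0s_4\t$ has length $4$. It lies in $W_K\t$ and $\t$ normalizes $\brK$, so $B(G)_{s_2ws_2}=\{[b_0]\}$ by Lang's theorem. The element $s_2w$ has length $5$, and
\[
s_2w(x)=(h-x_2,\,h+x_4,\,x_1-h,\,h-x_3).
\]
The fixed space of its linear part is spanned by $(1,-1,1,-1)$, and its Newton vector is $-\frac14(1,-1,1,-1)$. So $B(G)_{s_2w}=\{[b_1]\}$ by \eqref{length}. Now \eqref{DL} gives $B(G)_w=\{[b_0],[b_1]\}$, which does not contain $[b_2]$. This is a contradiction. \qed

\begin{remark}
For Siegel data of genus at most $3$ there are at most two classes of each $p$-rank. So full strata exist at every level, by Theorem~\ref{main}. The example above therefore has the smallest possible genus.
\end{remark}

\section{Shimura varieties}\label{sec:shimura}

Let $(G,\mu,K)$ come from a Shimura datum with parahoric level at $p$, and assume the axioms of \cite{HR}. The special fiber $Sh_K$ then has non-empty Newton strata $S_{K,[b]}$ for $[b]\in B(G,\mu)$, and EKOR strata $EKOR_{K,w}$ for $w\in\KAdm$. By a \emph{Hodge-Newton stratum} we mean the union of all Newton strata of one type.

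For the density statement we need the following additional property, which is what a Rapoport-Zink uniformization of isogeny classes provides.

\smallskip
\noindent$(\ast)$ Every $\kk$-point of $S_{K,[b]}$ lies in the image of a continuous map $X(\mu,b)_K\to S_{K,[b]}$ which sends each $X_{K,w}(b)$ into $EKOR_{K,w}$.

\begin{theorem}
\begin{enumerate}
\item Some EKOR stratum meets both $S_{K,[b]}$ and the basic locus if and only if $[b]$ is Hodge-Newton indecomposable.
\item A subset of $Sh_K$ is both a union of Newton strata and a union of EKOR strata if and only if it is a union of Hodge-Newton strata.
\item If $(\ast)$ holds, the points of $S_{K,[b]}$ whose EKOR stratum meets $S_{K,[b]^\flat}$ are dense in $S_{K,[b]}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite[Lemma 7.6]{GHN}, $EKOR_{K,w}$ meets $S_{K,[b]}$ if and only if $[b]\in B(G)_w$. So (1) and (2) are Corollaries~\ref{cor:A} and~\ref{cor:B}. By Theorem~\ref{main}, the union of the $X_{K,w}(b)$ with $[b]^\flat\in B(G)_w$ is dense in $X(\mu,b)_K$. Applying the maps in $(\ast)$ gives (3).
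\end{proof}

Theorem~\ref{full} transfers in the same way. Its second part applies, for instance, to unitary Shimura varieties of any signature whose group is unramified at $p$, with any parahoric level. For a Siegel variety of genus $g$, a class of $p$-rank $f$ has type $\{f+1,\dots,g\}$, so the Hodge-Newton strata are the $p$-rank strata.

\end{document}
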